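\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\rank}{rank}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\He}{\mathbb{H}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\spinc}{\operatorname{spin}^c}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\HFm}{\mathit{HF}^-}
\newcommand{\CFIm}{\mathit{CFI}^-}
\newcommand{\HFIm}{\mathit{HFI}^-}
\newcommand{\bHF}{\mathbf{HF}^-}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\CPbar}{\overline{\mathbb{CP}}{}^2}
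\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}

\title[Involutive Floer homology of almost-rational plumbings]{A short computation of involutive Heegaard Floer homology for almost-rational plumbings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Dai--Manolescu formula for the involutive Heegaard Floer homology of almost-rational plumbed three-manifolds. The only inputs are the formal properties of cobordism maps and the surgery exact triangle. In particular, N\'emethi's computation of the ordinary Heegaard Floer homology of these manifolds is not assumed, but is obtained along the way.
\end{abstract}

\maketitle

\section{Introduction}

Involutive Heegaard Floer homology, due to Hendricks and Manolescu \cite{HM}, refines Heegaard Floer homology by recording the conjugation symmetry $\iota$ of the Floer complex. Its minus version $\HFIm(Y,\s)$ is a module over $\ff[Q,U]/(Q^2)$, where $\ff=\Z/2$. Dai and Manolescu determined this module when $Y$ bounds the plumbing along an AR (almost-rational) graph $G$. Their answer involves the graded root $R_k$ that N\'emethi \cite{Nem} attached to $G$ and a characteristic vector $k$, and its lattice homology $\He^-(R_k)$. We write $[a]$ for the shift that lowers degrees by $a$, and put $\sigma=-(|G|+k^2)/4$.

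\begin{theorem}[{\cite[Theorem 1.1]{DM}}]\label{thm:main}
Let $G$ be an AR graph, let $Y=Y(G)$ be the oriented boundary of its plumbing, and suppose that the $\spinc$ structure $\s=[k]$ is self-conjugate. Write $J_0$ for the reflection of $\He^-(R_k)[\sigma+2]$. As graded $\ff[U]$-modules,
\[
\HFIm(Y,\s)\cong \ker(1+J_0)[-1]\oplus\coker(1+J_0).
\]
Here $Q$ vanishes on the second summand, and acts on the first by the natural map
\[
\ker(1+J_0)\to\ker(1+J_0)/\im(1+J_0)\subseteq\coker(1+J_0).
\]
\end{theorem}

The proof in \cite{DM} starts from N\'emethi's computation of $\mathit{HF}^+(-Y)$ \cite[Theorem 8.3]{Nem}, which extends work of Ozsv\'ath and Szab\'o \cite{Plumbed}. It identifies the involution on that group, transfers the result to $\HFm(Y)$ by duality, and then builds a chain-level model. Dai and Manolescu observe that, for Theorem~\ref{thm:main}, the last step can be replaced by the mapping cone sequence, as in \cite{Dai}. With that shortcut, almost all of the work lies in N\'emethi's theorem.

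Our aim is a proof that is short even when this work is counted. We quote no Floer homology computation other than that of lens spaces. View the plumbing as a cobordism $W$ from $S^3$ to $Y$, and consider the classes
\[
x_k=F_{W,k}(1)\in\HFm(Y),
\]
one for each characteristic vector $k$. Conjugation sends $x_k$ to $x_{-k}$. It therefore suffices to show that these classes generate $\HFm(Y)$, subject only to the relations that define lattice homology. This follows from two lemmas. Lemma~\ref{lem:rational} computes the lattice homology of a rational graph by moving two lattice points towards each other. Lemma~\ref{lem:weight} shows, among other things, that whether the $x_k$ generate does not depend on the weight of a vertex with rational complement. An induction on the number of vertices finishes the argument.

Several ingredients are borrowed. The diagram in Lemma~\ref{lem:weight} is dual to the one used in \cite{Plumbed,Nem}; see also \cite{Greene}. Inductions that end by blowing down a leaf go back to \cite{Plumbed}. Mapping lattice homology \emph{into} Floer homology is the point of view of Alfieri, Baldwin, Dai and Sivek \cite{ABDS} in the instanton setting. The use of conjugation invariance, and the final mapping cone argument, come from \cite{Dai,DM}.

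The statement of Lemma~\ref{lem:rational} is N\'emethi's \cite[Section 6]{Nem}, but we have not seen its proof elsewhere. That proof, and the induction in Theorem~\ref{thm:iso}, are the source of the savings. The first applies the definition of rationality once, and needs no Laufer computation sequences. The second tracks only surjectivity for rational graphs. It needs neither a separate treatment of graphs without bad vertices, with the count of characteristic vectors in \cite{Plumbed}, nor the invariance of lattice homology under blowing down. Since we stay in the minus theory, no duality is needed either. We do not reprove the chain-level results of \cite{DM}, which are used there for connected sums.

\medskip
\noindent{\bf Organization of the paper.} Section~\ref{sec:background} lists the facts we quote and fixes notation. Section~\ref{sec:map} defines an equivariant map from lattice homology to $\HFm$. The two lemmas are in Section~\ref{sec:lemmas}, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

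\section{Background}\label{sec:background}

\subsection{Heegaard Floer homology}
All three-manifolds below are rational homology spheres, and $\HFm(Y)$ is the sum of the $\HFm(Y,\s)$ over all $\spinc$ structures. Conjugation induces a map $\iota_*$ on $\HFm(Y)$ that takes the summand of $\s$ to that of $\bar\s$. When $\s=\bar\s$, the module $\HFIm(Y,\s)$ is by definition the homology of
\begin{equation}\label{eq:CFI}
\CFIm(Y,\s)=\bigl(\CFm(Y,\s)[-1]\otimes\ff[Q]/(Q^2),\ \partial+Q(1+\iota)\bigr),
\end{equation}
where $\deg Q=-1$ and $\deg U=-2$; see \cite{HM}.

We use the following standard facts.
\begin{enumerate}
\item[(F1)] Each $\HFm(Y,\s)$ is a finitely generated graded $\ff[U]$-module of rank one. It is free if $Y$ is $S^3$ or a lens space. The generator $1\in\HFm(S^3)$ has degree $-2$. See \cite{Two,Abs}.

\item[(F2)] A cobordism $W$ with a $\spinc$ structure $\ft$ induces an $\ff[U]$-linear map $F_{W,\ft}$ of degree $(c_1(\ft)^2-2\chi(W)-3\operatorname{sign}(W))/4$. These maps compose when cobordisms are glued along a rational homology sphere, and $\iota_*F_{W,\ft}=F_{W,\bar\ft}\,\iota_*$. If $\ft'$ extends $\ft$ to $W\#\CPbar$ and $c_1(\ft')$ takes the value $2j+1$ on the exceptional sphere, then
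\[
F_{W\#\CPbar,\ft'}=U^{j(j+1)/2}F_{W,\ft}.
\]
See \cite[Sections 3 and 7]{Four}, and \cite{Zemke} for naturality.

\item[(F3)] If $W$ is given by attaching a two-handle to a negatively framed unknot in $S^3$, then $F_{W,\ft}(1)\neq0$ for every $\ft$. See \cite[Section 9]{Abs}.

\item[(F4)] Write $\bHF(Y)=\HFm(Y)\otimes_{\ff[U]}\ff[[U]]$. A knot in $Y$ with framing $\lambda$ and meridian $\mu$ gives an exact triangle of $\ff[[U]]$-modules
\[
\bHF(Y)\xrightarrow{\ \alpha\ }\bHF(Y_\lambda)\xrightarrow{\ \beta\ }\bHF(Y_{\lambda+\mu})\xrightarrow{\ \gamma\ }\bHF(Y).
\]
The maps $\alpha$ and $\beta$ are the sums, over all $\spinc$ structures, of the maps induced by attaching a two-handle along the framed knot and along its $(-1)$-framed meridian, respectively. See \cite[Section 9]{Two} and \cite[Section 3]{Abs}, and \cite[Section 2]{MO} for this completed version.
\end{enumerate}

Completion is exact, and does not kill any nonzero finitely generated graded module. So a degree-preserving map between such modules is injective or surjective exactly when its completion is. In the completion, any series of homogeneous elements with degrees tending to $-\infty$ converges, and may be rearranged freely.

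\subsection{Plumbing graphs}
By a \emph{graph} we mean a weighted forest $G$, possibly empty, with negative definite intersection form. This form is defined on the lattice $L$ spanned by the vertices: $v\cdot v$ is the weight of $v$, and for $v\ne w$ the product $v\cdot w$ is $1$ if they are adjacent and $0$ otherwise. We use it to embed $L$ in $\Hom(L,\Z)$. Attaching two-handles along the framed link of unknots described by $G$ gives a cobordism $W(G)$ from $S^3$ to $Y(G)$. The order of $H_1(Y(G))$ is the absolute value $D(G)$ of the determinant of the form.

The $\spinc$ structures on $W(G)$ are identified by $c_1$ with the set $\Char(G)$ of those $k\in\Hom(L,\Z)$ such that $k(v)\equiv v\cdot v \pmod 2$ for all vertices $v$. The $\spinc$ structures on $Y(G)$ are the cosets $[k]=k+2L$. Conjugation is $k\mapsto-k$.

Define $K\in\Char(G)$ by $K(v)=-v\cdot v-2$. The graph is \emph{rational} if
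\begin{equation}\label{eq:rational}
K(p)+p\cdot p<0
\end{equation}
for every nonzero $p\in L$ with nonnegative coefficients. Deleting a vertex preserves rationality. So does lowering the weight of $v$ by one, since this changes the left side of \eqref{eq:rational} by $p_v-p_v^2\le0$, where $p_v$ is the coefficient of $v$. A graph is \emph{AR} if it is rational or becomes so after lowering the weight of a single vertex.

\subsection{Graded roots and lattice homology}\label{sec:lattice}
For $k\in\Char(G)$, set $\deg k=(k^2+|G|)/4-2$. For a vertex $v$, the difference
\begin{equation}\label{eq:step}
\deg(k\pm2v)-\deg k=\pm k(v)+v\cdot v
\end{equation}
is an even integer. Let $\He(G)$ be the graded $\ff[U]$-module with a generator $\gen{k}$ of degree $\deg k$ for each $k\in\Char(G)$, and with the relations
\begin{equation}\label{eq:rel}
U^a\gen{k}=U^b\gen{k+2v}\qquad\text{whenever } a,b\ge0 \text{ and } 2(b-a)=k(v)+v\cdot v.
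\end{equation}
The condition on $a$ and $b$ says that the two sides have equal degree. The module splits into summands $\He(G,[k])$.

These summands are the modules in Theorem~\ref{thm:main}. To see this, let $\chi_k(x)=-(k(x)+x\cdot x)/2$, and let $S_n$ be the union of the unit lattice cubes (of all dimensions) in $L\otimes\mathbb{R}$ whose vertices all satisfy $\chi_k\le n$. The vertices of $R_k$ are the components of the sets $S_n$. They form an $\ff$-basis of $\He^-(R_k)$, a component of $S_n$ having degree $-2n$, and $U$ is induced by $S_n\subseteq S_{n+1}$. On the other hand, $\deg(k+2x)=\deg k-2\chi_k(x)$. So in degree $\deg k-2n$ the module $\He(G,[k])$ is spanned by the monomials $U^{n-\chi_k(x)}\gen{k+2x}$ for lattice points $x\in S_n$, and \eqref{eq:rel} identifies those coming from adjacent points. Since $\deg k=-\sigma-2$, we get
\[
\He(G,[k])=\He^-(R_k)[\sigma+2].
\]
If $[k]=[-k]$, the reflection $J_0$ is by definition induced by $x\mapsto-x-k$. In our notation, $J_0\gen{\ell}=\gen{-\ell}$ for $\ell\in[k]$.

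Finally, \eqref{eq:step} and \eqref{eq:rel} show that
\begin{equation}\label{eq:divisible}
\gen{k}\in U\He(G)\quad\text{if } |k(v)|>-v\cdot v \text{ for some vertex } v.
\end{equation}
This covers all but finitely many $k$. As degrees are bounded above, $\He(G)$ is finitely generated. We denote its completion by $\bH(G)$.

\section{Plumbing classes and the involution}\label{sec:map}

For $k\in\Char(G)$, let $x_k=F_{W(G),k}(1)\in\HFm(Y(G),[k])$. By (F2), it has degree $\deg k$.

\begin{proposition}\label{prop:map}
For every graph $G$, the assignment $\gen{k}\mapsto x_k$ defines a degree-preserving $\ff[U]$-linear map
\[
\Phi_G\colon\He(G)\to\HFm(Y(G)).
\]
On a self-conjugate summand, it satisfies $\iota_*\Phi_G=\Phi_GJ_0$.
\end{proposition}

\begin{proof}
To check \eqref{eq:rel}, attach the handle of $v$ first. This writes $W(G)=N\cup W'$, where $N$ ends at a lens space. The $\spinc$ structures $k$ and $k+2v$ differ by the dual of a sphere inside $N$, so they agree on $W'$. Their maps for $N$ take $1$ to elements $y$ and $y'$ of the same copy of $\ff[U]$. These are nonzero by (F3), and $\deg y'-\deg y=k(v)+v\cdot v$. Hence $U^ay=U^by'$ for $a,b$ as in \eqref{eq:rel}. Applying the map of $W'$ gives $U^ax_k=U^bx_{k+2v}$.

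The degree-preserving involution $\iota_*$ must fix $1\in\HFm(S^3)$, so $\iota_*x_k=x_{-k}$ by (F2).
\end{proof}

\section{Rational graphs and changes of weight}\label{sec:lemmas}

\begin{lemma}\label{lem:rational}
If $G$ is rational, then each summand $\He(G,\s)$ is free of rank one.
\end{lemma}

\begin{proof}
Every monomial is nonzero, by the description of a basis in Section~\ref{sec:lattice}. It is thus enough to show that $U^a\gen{k}=U^b\gen{k'}$ whenever these have the same degree and $k'=k+2x$ with $x\in L$. We use induction on the sum of the absolute values of the coefficients of $x$, the case $x=0$ being trivial.

Write $x=p-q$, where $p$ and $q$ have nonnegative coefficients and disjoint supports. After exchanging $k$ and $k'$ if necessary, we have $p\neq0$. By \eqref{eq:rational}, some vertex $v$ in the support of $p$ satisfies $K(v)+p\cdot v<0$. As $q\cdot v\ge0$, this gives
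\[
x\cdot v\le p\cdot v\le v\cdot v+1.
\]
Therefore, by \eqref{eq:step},
\[
\bigl(\deg(k+2v)-\deg k\bigr)+\bigl(\deg(k'-2v)-\deg k'\bigr)=2(v\cdot v-x\cdot v)\ge-2.
\]
Both terms on the left are even, so one of them is nonnegative. In other words, either $\gen{k}$ is a power of $U$ times $\gen{k+2v}$, or $\gen{k'}$ is a power of $U$ times $\gen{k'-2v}$. Making that substitution replaces $x$ by $x-v$, and the inductive hypothesis applies.
\end{proof}

\begin{lemma}\label{lem:weight}
Let $G$ and $G_+$ be graphs that differ only at a vertex $v$, whose weight is larger in $G_+$. Suppose that $G-v$ is rational and that $\Phi_{G-v}$ is an isomorphism.
\begin{enumerate}
\item[(a)] $\Phi_G$ is surjective if and only if $\Phi_{G_+}$ is.
\item[(b)] If $\Phi_G$ is injective, then so is $\Phi_{G_+}$.
\end{enumerate}
\end{lemma}

\begin{proof}
All intermediate weights give negative definite forms, so we may assume that the weight of $v$ is $m$ in $G$ and $m+1$ in $G_+$. We will construct a commutative diagram
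\[
\begin{tikzcd}
\bH(G-v)\arrow[r,"A"]\arrow[d,"\Phi_{G-v}"',"\cong"] & \bH(G)\arrow[r,two heads,"B"]\arrow[d,"\Phi_G"] & \bH(G_+)\arrow[d,"\Phi_{G_+}"]\\
\bHF(Y(G-v))\arrow[r,"\alpha"] & \bHF(Y(G))\arrow[r,two heads,"\beta"] & \bHF(Y(G_+))
\end{tikzcd}
\]
in which $B$ and $\beta$ are surjective, $BA=0$, and $\ker\beta=\im\alpha$.

This suffices. Indeed, $\ker\beta=\Phi_G(\im A)$ lies in $\im\Phi_G$, and $\im\Phi_{G_+}=\beta(\im\Phi_G)$. So $\beta$ identifies the cokernels of $\Phi_G$ and $\Phi_{G_+}$, proving (a). If $\Phi_G$ is injective and $\Phi_{G_+}(B\xi)=0$, then $\Phi_G(\xi)\in\ker\beta=\Phi_G(\im A)$. Thus $\xi\in\im A$ and $B\xi=0$, proving (b).

\smallskip
\emph{The bottom row.} This comes from (F4), applied to the unknot of $v$. Expanding the determinant gives $D(G)=D(G-v)+D(G_+)$. By (F1) and exactness, this reads
\[
\rank\alpha+\rank\beta=(\rank\gamma+\rank\alpha)+(\rank\beta+\rank\gamma).
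\]
So $\gamma$ has rank zero. Its target is free by Lemma~\ref{lem:rational}. Hence $\gamma=0$ and $\beta$ is surjective.

\smallskip
\emph{The top row.} Let $v^*\in\Hom(L,\Z)$ be $1$ on $v$ and $0$ on the other vertices. For $k\in\Char(G)$ and $j\in\Z$, put
\[
k_j=k+(2j+1)v^*\in\Char(G_+),\qquad t_j=j(j+1)/2.
\]
Define
\[
A\gen{h}=\sum_{k\in\Char(G),\ k|_{G-v}=h}\gen{k},\qquad\qquad B\gen{k}=\sum_{j\in\Z}U^{t_j}\gen{k_j}.
\]
Both series converge. Both formulas respect the relations \eqref{eq:rel} at vertices other than $v$, term by term. It remains to check that $B$ respects the relations at $v$. The functional that $v$ defines for $G_+$ is $v_+=v+v^*$, so $(k+2v)_j=k_{j-1}+2v_+$. If $2(b-a)=k(v)+m$, then $t_j-t_{j-1}=j$ gives
\[
2\bigl((b+t_j)-(a+t_{j-1})\bigr)=k_{j-1}(v)+(m+1).
\]
Hence $U^{b+t_j}\gen{(k+2v)_j}=U^{a+t_{j-1}}\gen{k_{j-1}}$ in $\He(G_+)$. Summing over $j$ yields $U^bB\gen{k+2v}=U^aB\gen{k}$. So $A$ and $B$ are well defined, and we extend them $\ff[[U]]$-linearly.

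In $BA\gen{h}$, every extension of $h$ to $G_+$ appears with coefficient $\sum_jU^{t_j}$. This is zero because $t_j=t_{-1-j}$. So $BA=0$.

Modulo $U$, we have $B\gen{\ell+v^*}\equiv\gen{\ell}+\gen{\ell+2v^*}$ for each $\ell\in\Char(G_+)$. Thus $\gen{\ell}\equiv\gen{\ell+2nv^*}$ modulo $\im B+U\bH(G_+)$ for all $n$. For large $n$ the right side is divisible by $U$, by \eqref{eq:divisible}. So $B$ is surjective by Nakayama's lemma.

\smallskip
\emph{Commutativity.} Following $W(G-v)$ by the cobordism of $\alpha$ gives $W(G)$. By the composition law, $\alpha(x_h)$ is the sum of the $x_k$ over all extensions $k$ of $h$. This is the left square.

Following $W(G)$ by the cobordism of $\beta$ gives $W(G_+)\#\CPbar$, in which the sphere $v$ of $W(G)$ represents $v-E$, where $E$ is the exceptional class. The $\spinc$ structures extending $k$ are therefore those that equal $k_j$ on $W(G_+)$ and take the value $2j+1$ on $E$, for $j\in\Z$. By (F2), $\beta(x_k)=\sum_jU^{t_j}x_{k_j}$. This is the right square.
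\end{proof}

\section{Floer homology of almost-rational plumbings}\label{sec:proof}

The next result is the minus form of N\'emethi's theorem.

\begin{theorem}\label{thm:iso}
If $G$ is AR, then $\Phi_G$ is an isomorphism.
\end{theorem}

\begin{proof}
Suppose first that $G$ is rational. By Lemma~\ref{lem:rational} and (F1), on each summand $\Phi_G$ maps $\ff[U]$ to a module of rank one, so it is enough to prove surjectivity. We use induction on $|G|$; the empty graph gives $S^3$ and $x_0=1$.

Choose a vertex $e$ with at most one neighbor. If it has a neighbor $u$, let $G_1$ be obtained from $G$ by lowering the weight of $u$ by one; otherwise let $G_1=G$. Let $G_2$ be obtained from $G_1$ by changing the weight of $e$ to $-1$. Blowing down $e$ shows that
\[
W(G_2)\cong W(G-e)\#\CPbar.
\]
In particular, $G_2$ is negative definite. By induction $\Phi_{G-e}$ is surjective, and then so is $\Phi_{G_2}$, by the blow-up formula in (F2) with $j=0$. Now apply Lemma~\ref{lem:weight}(a) at $e$ to pass from $G_2$ to $G_1$, and at $u$ to pass from $G_1$ to $G$ (skipping any step that changes nothing). This is allowed because $G_1-e$ and $G-u$ are rational and have fewer vertices than $G$. Hence $\Phi_G$ is surjective.

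Any other AR graph $G$ is obtained from a rational graph $G'$ by raising the weight of one vertex $v$. Both $\Phi_{G'}$ and $\Phi_{G'-v}$ are isomorphisms by the rational case. So $\Phi_G$ is an isomorphism by Lemma~\ref{lem:weight}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:map} and Theorem~\ref{thm:iso}, we may identify $\HFm(Y,\s)$ with $\He^-(R_k)[\sigma+2]$ so that $\iota_*=J_0$. The definition \eqref{eq:CFI} gives a short exact sequence of complexes
\[
0\to\CFm(Y,\s)\xrightarrow{\ i\ }\CFIm(Y,\s)\xrightarrow{\ \pi\ }\CFm(Y,\s)[-1]\to0,
\]
where $i(y)=Qy$ and $\pi(y+Qz)=y$. Its connecting map is $1+J_0$, so we obtain an exact sequence of graded $\ff[U]$-modules
\[
0\to\coker(1+J_0)\xrightarrow{\ i_*\ }\HFIm(Y,\s)\xrightarrow{\ \pi_*\ }\ker(1+J_0)[-1]\to0.
\]
The left term is supported in degrees $\deg k+2\Z$, and the right term in degrees $\deg k+1+2\Z$. Since $U$ has even degree, separating these two cosets splits the sequence over $\ff[U]$.

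Finally, multiplication by $Q$ on $\CFIm(Y,\s)$ is $i\circ\pi$. On homology it therefore vanishes on $\coker(1+J_0)$, and sends an element of $\ker(1+J_0)$ to its class in $\coker(1+J_0)$.
\end{proof}

\end{document}
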